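\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{amscd}

\title[Residues and the Hodge type]{Residues and the Hodge type of
isolated log canonical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newtheorem{say}[thm]{}

\begin{document}

\begin{abstract}
Fujino and Ishii proved that the Hodge type of an isolated strictly log
canonical singularity of index one is the least dimension of a stratum
of its essential divisor. We give a short proof, which takes place on
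one fixed resolution and applies to each minimal stratum separately.
It rests on the duality between the Mayer--Vietoris connecting map and
the Poincar\'e residue.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider an isolated singularity $P\in X$ of dimension $n$ and index
one, and suppose that it is strictly log canonical, that is, log
canonical but not log terminal. Choose a projective resolution
$f:Y\to X$ which changes nothing away from $P$ and whose fiber over $P$
is supported on a simple normal crossing divisor. Separating the
positive discrepancies from the negative ones gives
$$
K_Y=f^*K_X+F-E.
$$
Two integers are attached to the reduced divisor $E$, the
{\em essential divisor}. The first is due to Ishii \cite{ishii}. She
showed that $H^{n-1}(E,\mathcal O_E)$ is one-dimensional, and called
$P\in X$ {\em of type $(0,i)$} when this line has weight $i$ for the
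mixed Hodge structure of $E$. The second is Fujino's invariant
$$
\mu(P\in X)=\min\{\dim C\mid C\ \text{is a stratum of}\ E\}
$$
(see \cite[Definition 4.12]{fujino-index} and \cite[4.11]{fujino}).
The main theorem of \cite{fujino}, Theorem 5.5 there, says that
$i=\mu(P\in X)$. We prove it in the form
$$
i=\dim C\quad\text{for {\em every} minimal stratum $C$ of $E$}
$$
(cf.~Theorem \ref{main}).

Let us recall the earlier proofs. Fujino runs a minimal model program
to reach a dlt model, controls the minimal lc centers there by further
minimal model programs, and then makes a Mayer--Vietoris induction.
Ishii's proof, found in 1999 and published in \cite{ishii-supp}, is
classical and is the simplest one we know of. It consists of two
inequalities. She obtains $\mu\leq i$ by a Mayer--Vietoris descent
through minimal subdivisors with nonzero $(0,i)$-component. To exclude
$\mu<i$, she blows up a stratum of too small dimension. The type does
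not change, and by \cite[Corollary 3.9]{ishii} no proper subdivisor of
the new essential divisor has a nonzero $(0,i)$-component. A second
descent, started from the new exceptional divisor, then ends on a
projective bundle and gives a contradiction.

Our argument is direct. A minimal stratum $C$ of dimension $d$ gives a
composite of Mayer--Vietoris connecting maps
$$
H^d(C,\mathcal O_C)\longrightarrow H^{n-1}(E,\mathcal O_E).
$$
Its Serre dual is the iterated residue
$H^0(E,\omega_E)\to H^0(C,\omega_C)$. A local generator of $\omega_X$
has nonzero residue on $C$, simply because $C\not\subset\Supp F$. So the
displayed map is nonzero. Its source has weight $d$ and its target is a
line of weight $i$, whence $d=i$.

Thus there are no separate inequalities, no change of model, and no
study of the subdivisors of $E$. Apart from the formal properties of
mixed Hodge structures, we need only Serre duality and the
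Grauert--Riemenschneider vanishing theorem. No result of \cite{fujino},
\cite{ishii}, or \cite{ishii-supp} is used. The equality of the
dimensions of all minimal strata, which \cite{fujino} derives from the
minimal model program, comes out as a consequence. The same argument
proves the global statement \cite[Theorem 5.2]{fujino} on sdlt
varieties with trivial canonical divisor, and shows that the sdlt
hypothesis can be dropped (cf.~Theorem \ref{global}). We do not treat
the other results of \cite{fujino}, such as the birationality of the
minimal strata or the criterion for the Cohen--Macaulay property.

The ingredients are not new. The chain of connecting maps is that of
\cite[Remark 5.3]{fujino}; compare also \cite[Lemma 2]{ishii-supp}.
Reading weights from iterated residues goes back to Deligne
\cite[Section 3]{deligne2}. Residues of volume forms are used in this
spirit for degenerations of Calabi--Yau varieties by Nicaise and Xu
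\cite[Theorem 4.1.10]{nx}; see also Halle and Nicaise
\cite[Theorem 3.3.3]{hn}. Residues on minimal lc centers are studied by
Koll\'ar \cite[Chapter 4]{kollar}, and for hypersurfaces Olano
\cite{olano} relates Ishii's type to the weight filtration on
logarithmic forms. Our contribution is the observation that dualizing
the chain proves the theorem at once.

The paper is arranged as follows. Section \ref{sec-pre} states the
standard facts that we quote. Section \ref{sec-snc} constructs the above
map and shows that it is nonzero. In Section \ref{sec-lc}, we apply it
to the essential divisor, which completes the proof of the main
theorem. Section \ref{sec-other} explains why the invariants do not
depend on the model, and gives the global version.

\begin{notation}
A {\em simple normal crossing variety} of dimension $m$ is a reduced
separated scheme $V$ of finite type, possibly disconnected, whose
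irreducible components are smooth and whose complete local rings at
closed points have the form
$\mathbb C[[x_0,\dots,x_m]]/(x_0\cdots x_k)$. Such a $V$ is Gorenstein,
so its dualizing sheaf $\omega_V$ is invertible. By a {\em stratum} we
mean an irreducible component of an intersection of one or more
irreducible components of $V$. Strata are smooth. We call a stratum
{\em minimal} if it contains no other stratum. The symbols $\Gr_F$ and
$\Gr^W$ refer to the Hodge and weight filtrations.
\end{notation}

The ground field is $\mathbb C$ throughout. Our terminology for
singularities of pairs is that of \cite{km}.

\section{Preliminaries}\label{sec-pre}

In this section, $V$ is a projective simple normal crossing variety of
dimension $m$.

\subsection{Mixed Hodge structures}\label{sec-mhs}
The functors $\Gr^0_F$ and $\Gr^W_k$ are exact on the abelian category
of mixed Hodge structures \cite[Th\'eor\`eme 2.3.5]{deligne2}. If $V$
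is smooth, then $H^q(V,\mathbb C)$ is pure of weight $q$. In general,
the inclusion $\mathbb C_V\subset\mathcal O_V$ induces an isomorphism
$\Gr^0_FH^q(V,\mathbb C)\simeq H^q(V,\mathcal O_V)$
(see \cite[(1.5)]{steenbrink}). This defines the weight filtration on
$H^q(V,\mathcal O_V)$, and
$$
\Gr^W_kH^q(V,\mathcal O_V)\simeq\Gr^0_F\Gr^W_kH^q(V,\mathbb C).
$$

\subsection{The Mayer--Vietoris sequence}\label{sec-mv}
Let $A$ be an irreducible component of $V$, let $B$ be the union of the
others, and suppose that $D=A\cap B$ is not empty. Locally along $D$ we
have $A=\{x_0=0\}$ and $B=\{x_1\cdots x_k=0\}$. Hence $D$ is a simple
normal crossing variety of dimension $m-1$, its strata are the strata
of $V$ properly contained in $A$, and the sequence
\begin{equation}\label{mv}
0\to\mathcal O_V\to\mathcal O_A\oplus\mathcal O_B\to\mathcal O_D\to0
\end{equation}
is exact. The corresponding sequence of constant sheaves has a
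connecting map
$$
\delta:H^{m-1}(D,\mathbb C)\to H^m(V,\mathbb C).
$$
Up to sign, $\delta$ is the composite
$$
H^{m-1}(D)\to H^m(A,D)\simeq H^m(V,B)\to H^m(V),
$$
so it is a morphism of mixed Hodge structures
\cite[Proposition 8.3.9]{deligne3}. Since the sequence of constant
sheaves maps into \eqref{mv}, the connecting map of \eqref{mv} is
$\Gr^0_F\delta$. We denote a morphism of mixed Hodge structures and its
$\Gr^0_F$ by the same letter.

\subsection{Serre duality}\label{sec-dual}
For coherent sheaves $\mathcal G$ on $V$, there are natural isomorphisms
\begin{equation}\label{serre}
\Ext^j_V(\mathcal G,\omega_V)\simeq H^{m-j}(V,\mathcal G)^\vee
\end{equation}
compatible with long exact sequences
\cite[III, Theorem 7.6]{hartshorne}. We write
$\langle\ ,\ \rangle_V$ for the perfect pairing between
$H^0(V,\omega_V)$ and $H^m(V,\mathcal O_V)$. If $T\subset V$ is a
Cohen--Macaulay closed subscheme of pure codimension $c$, then
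\begin{equation}\label{ext}
\sExt^j_V(\mathcal O_T,\omega_V)\simeq
\begin{cases}
\omega_T&\text{if}\quad j=c,\\
0&\text{if}\quad j\ne c.
\end{cases}
\end{equation}
In particular $\Ext^c_V(\mathcal O_T,\omega_V)\simeq H^0(T,\omega_T)$,
and under this identification \eqref{serre} becomes Serre duality on
$T$ (see \cite[Theorems 3.3.7 and 3.3.10]{bh} and
\cite[III, Section 7]{hartshorne}).

\section{Minimal strata of simple normal crossing varieties}
\label{sec-snc}

We begin by dualizing the connecting map. The map $\rho$ below is the
Poincar\'e residue, but only its surjectivity will matter.

\begin{lem}\label{residue}
In the situation of Section {\em\ref{sec-mv}}, there is a surjection of
$\mathcal O_V$-modules $\rho:\omega_V\to\omega_D$ such that
$$
\langle\eta,\delta(x)\rangle_V=\langle\rho(\eta),x\rangle_D
$$
for all $\eta\in H^0(V,\omega_V)$ and $x\in H^{m-1}(D,\mathcal O_D)$.
\end{lem}

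\begin{proof}
Applying $\sHom_V(-,\omega_V)$ to \eqref{mv} gives an exact sequence
$$
\omega_V\overset{\rho}{\longrightarrow}
\sExt^1_V(\mathcal O_D,\omega_V)\longrightarrow
\sExt^1_V(\mathcal O_A\oplus\mathcal O_B,\omega_V).
$$
By \eqref{ext}, the middle term is $\omega_D$ and the last term is zero.
On global sections, $\rho$ is the connecting map
$\Hom_V(\mathcal O_V,\omega_V)\to\Ext^1_V(\mathcal O_D,\omega_V)$,
which is the transpose of $\delta$ by \eqref{serre}.
\end{proof}

\begin{prop}\label{key}
Let $V$ be a projective simple normal crossing variety of dimension
$m$, and let $C$ be a minimal stratum of dimension $d$. Suppose that
$\eta\in H^0(V,\omega_V)$ generates $\omega_V$ at the generic point of
$C$. Then there are a morphism of mixed Hodge structures
$$
\gamma:H^d(C,\mathbb C)\to H^m(V,\mathbb C)
$$
and a class $x\in H^d(C,\mathcal O_C)$ with
$\langle\eta,\gamma(x)\rangle_V\ne0$.
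\end{prop}

\begin{proof}
We argue by induction on $m-d$. If $d=m$, then $C$ is a connected
component of $V$ by minimality. Let $\gamma$ be the inclusion of the
corresponding direct summand. Since $\eta|_C\ne0$, Serre duality on $C$
provides $x$.

If $d<m$, choose an irreducible component $A\supset C$ and form $D$ as
in Section \ref{sec-mv}. Then $C$ is a minimal stratum of $D$. As $\rho$
is surjective, $\rho(\eta)$ generates $\omega_D$ at the generic point of
$C$. Let $\gamma'$ and $x$ be given by the induction hypothesis for
$(D,C,\rho(\eta))$, and put $\gamma=\delta\circ\gamma'$. By Lemma
\ref{residue},
\[
\langle\eta,\gamma(x)\rangle_V
=\langle\rho(\eta),\gamma'(x)\rangle_D\ne0.\qedhere
\]
\end{proof}

\begin{cor}\label{weight}
In Proposition {\em\ref{key}}, suppose moreover that $\eta$ spans
$H^0(V,\omega_V)$. Then $H^m(V,\mathcal O_V)\simeq\mathbb C$, and
$\Gr^W_kH^m(V,\mathcal O_V)\ne0$ exactly for $k=d$.
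\end{cor}

\begin{proof}
The first assertion is Serre duality. The image $I$ of $\gamma$ is pure
of weight $d$ because $C$ is smooth and projective, and $\Gr^0_FI\ne0$
because $\gamma(x)\ne0$. By exactness,
$$
0\ne\Gr^0_F\Gr^W_dI\subset\Gr^W_dH^m(V,\mathcal O_V).
$$
The other graded pieces vanish for dimension reasons.
\end{proof}

\section{The Hodge type of a log canonical singularity}\label{sec-lc}

We now check that Corollary \ref{weight} applies to the essential
divisor. It costs nothing to allow log terminal singularities away from
$P$.

\begin{say}\label{setup}
Let $X$ be a log canonical variety of dimension $n$ with $K_X$ Cartier,
and assume that exactly one closed point $P\in X$ is not log terminal.
Let $f:Y\to X$ be a projective birational morphism from a smooth
variety. Write
$$
K_Y+E=f^*K_X+F,
$$
where the exceptional divisors $E$ and $F$ are effective and share no
component. We assume that $\Supp(E+F)$ has simple normal crossings.
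The discrepancies are integers $\geq-1$, so $E$ is reduced. The
assumption on $P$ gives $E\ne0$ and $f(E)=P$. Thus $E$ is a projective
simple normal crossing variety of dimension $n-1$. After shrinking $X$
around $P$, the situation of the introduction is a special case.
\end{say}

The dimension count in the next lemma is dual to
\cite[Proposition 3.7]{ishii}. We include the proof.

\begin{lem}\label{section}
The space $H^0(E,\omega_E)$ is spanned by a section $\eta$ which
generates $\omega_E$ at the generic point of every stratum of $E$.
\end{lem}

\begin{proof}
We may take $X$ affine with $K_X\sim0$. Then $\omega_Y(E)$ has a
section $s$ with zero divisor $F$. Since $F$ is exceptional and $X$ is
normal, every section of $\omega_Y(E)$ is $(f^*u)s$ for some
$u\in H^0(X,\mathcal O_X)$. Consider the adjunction sequence
$$
0\to\omega_Y\to\omega_Y(E)\to\omega_E\to0
$$
and put $\eta=s|_E$. The Grauert--Riemenschneider theorem
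\cite[Corollary 2.68]{km} states that $R^jf_*\omega_Y=0$ for $j>0$.
Hence every section of $\omega_E$ lifts to $Y$, and so has the form
$((f^*u)s)|_E=u(P)\eta$.

The section $\eta$ generates $\omega_E$ outside $\Supp F$. A stratum of
$E$ of codimension $r$ in $Y$ lies on $r$ components of $E$. By the
normal crossing condition it lies on no further component of $E+F$, so
it is not contained in $\Supp F$.
\end{proof}

\begin{thm}[{cf.~\cite[Theorem 5.5]{fujino},
\cite[Theorem 1]{ishii-supp}}]\label{main}
In the setting of {\em\ref{setup}}, let $C$ be any minimal stratum of
$E$. Then
$$
\Gr^W_kH^{n-1}(E,\mathcal O_E)\simeq
\begin{cases}
\mathbb C&\text{if}\quad k=\dim C,\\
0&\text{otherwise.}
\end{cases}
$$
Consequently, all minimal strata of $E$ have dimension $\mu(P\in X)$,
and $P\in X$ has type $(0,i)$ precisely when $i=\mu(P\in X)$.
\end{thm}

\begin{proof}
By Lemma \ref{section}, Corollary \ref{weight} applies to $E$ and $C$,
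and gives the formula. Its left-hand side does not involve $C$. So all
minimal strata have the same dimension, which is then the least
dimension of a stratum.
\end{proof}

\section{Other models and the global version}\label{sec-other}

Theorem \ref{main} compares the two invariants on any given resolution.
For completeness, we show that their common value is independent of the
resolution (cf.~\cite[Proposition 4.2]{ishii}), and that it agrees with
the definition of $\mu$ by dlt models in \cite[4.11]{fujino}.

\begin{prop}\label{indep}
The type of $P\in X$, and hence $\mu(P\in X)$, is the same for all $f$
as in {\em\ref{setup}}.
\end{prop}

\begin{proof}
We take $X$ affine. Any two such resolutions are dominated by a third,
so it is enough to compare $f$ with $f'=f\circ h$, where $h:Y'\to Y$.
Let $E'$ be the essential divisor of $f'$. Since $K_{Y'}-h^*K_Y$ is
effective, $h(E')\subset E$. We get a commutative diagram
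$$
\begin{CD}
H^{n-1}(Y,\mathcal O_Y)@>>>H^{n-1}(E,\mathcal O_E)\\
@VVV @VV{h^*}V\\
H^{n-1}(Y',\mathcal O_{Y'})@>>>H^{n-1}(E',\mathcal O_{E'}).
\end{CD}
$$
The left arrow is bijective because $h$ is a projective birational
morphism of smooth varieties. The fibers of $f'$ have dimension $<n$,
so $H^n(Y',\mathcal O_{Y'}(-E'))=0$ and the bottom arrow is surjective.
Therefore $h^*$ is surjective. In other words, the cokernel of the
morphism of mixed Hodge structures
$H^{n-1}(E,\mathbb C)\to H^{n-1}(E',\mathbb C)$ has zero $\Gr^0_F$.
By exactness, $\Gr^W_kh^*$ is surjective for every $k$. Thus the two
lines in the right column have the same weight.
\end{proof}

\begin{cor}\label{dlt}
Let $P\in X$ be as in {\em\ref{setup}}. Suppose that $g:Z\to X$ is
projective and birational, that $(Z,\Delta)$ is dlt, and that
$K_Z+\Delta=g^*K_X$. Then every minimal lc center of $(Z,\Delta)$ has
dimension $\mu(P\in X)$.
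\end{cor}

\begin{proof}
By \cite[Definition 2.37]{km}, the generic points of all lc centers lie
in the open set $Z_0$ where $Z$ is smooth and $\Supp\Delta$ has simple
normal crossings. Szab\'o's resolution lemma (\cite{szabo}; see also
\cite[Theorem 10.45]{kollar}) gives a projective resolution $h:Y\to Z$
which is an isomorphism over $Z_0$ and for which
$\Exc(h)\cup\Supp h^{-1}_*\Delta$ is a simple normal crossing divisor.
Then $f=g\circ h$ is as in \ref{setup}, and
$K_Y+E-F=h^*(K_Z+\Delta)$. The lc centers of $(Z,\Delta)$ are therefore
the images of those of $(Y,E-F)$, which are the strata of $E$. Since $h$
is an isomorphism over $Z_0$, this correspondence is a bijection
preserving dimensions and inclusions. Now apply Theorem \ref{main} and
Proposition \ref{indep}.
\end{proof}

We finish with the global statement.

\begin{thm}[{cf.~\cite[Theorem 5.2]{fujino}}]\label{global}
Let $V$ be a connected reduced projective scheme of pure dimension $m$
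with $\omega_V\simeq\mathcal O_V$. Let $V'$ be a projective simple
normal crossing variety with $H^0(V',\omega_{V'})\ne0$. Suppose that a
morphism $f:V'\to V$ maps an open set $U'$, containing the generic
points of all strata of $V'$, isomorphically onto a dense open set
$U\subset V$. Then, for every minimal stratum $C$ of $V'$,
$$
\Gr^W_kH^m(V',\mathcal O_{V'})\simeq
\begin{cases}
\mathbb C&\text{if}\quad k=\dim C,\\
0&\text{otherwise.}
\end{cases}
$$
\end{thm}

\begin{proof}
The set $U'$ is dense in $f^{-1}(U)$. It is also closed there, being the
image of a section of the separated morphism $f^{-1}(U)\to U$. So
$U'=f^{-1}(U)$, and the trace map $f_*\omega_{V'}\to\omega_V$ of
Grothendieck duality is an isomorphism over $U$. A nonzero section
$\eta$ of $\omega_{V'}$ remains nonzero on $U'$. Hence the trace embeds
$H^0(V',\omega_{V'})$ in
$H^0(V,\omega_V)\simeq H^0(V,\mathcal O_V)=\mathbb C$, and $\eta$ spans
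$H^0(V',\omega_{V'})$. Moreover, the trace of $\eta$ generates
$\omega_V$ everywhere, so $\eta$ generates $\omega_{V'}$ on $U'$.
Corollary \ref{weight} now gives the result.
\end{proof}

In \cite[Theorem 5.2]{fujino}, $V$ is sdlt with $K_V\sim0$, and
$K_{V'}-f^*K_V$ is assumed to be effective. These hypotheses give
$\omega_V\simeq\mathcal O_V$ and $H^0(V',\omega_{V'})\ne0$, so that
theorem is a special case of Theorem \ref{global}.

\begin{thebibliography}{KM}

\bibitem[BH]{bh}
W.~Bruns, J.~Herzog, {\em Cohen--Macaulay rings}, revised edition,
Cambridge Stud. Adv. Math. {\bf 39}, Cambridge University Press, 1998.

\bibitem[D1]{deligne2}
P.~Deligne, Th\'eorie de Hodge, II, Publ. Math. Inst. Hautes \'Etudes
Sci. {\bf 40} (1971), 5--57.

\bibitem[D2]{deligne3}
P.~Deligne, Th\'eorie de Hodge, III, Publ. Math. Inst. Hautes \'Etudes
Sci. {\bf 44} (1974), 5--77.

\bibitem[F1]{fujino-index}
O.~Fujino, The indices of log canonical singularities, Amer. J. Math.
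{\bf 123} (2001), 229--253.

\bibitem[F2]{fujino}
O.~Fujino, On isolated log canonical singularities with index one,
J. Math. Sci. Univ. Tokyo {\bf 18} (2011), 299--323.

\bibitem[HN]{hn}
L.~H.~Halle, J.~Nicaise, Motivic zeta functions of degenerating
Calabi--Yau varieties, Math. Ann. {\bf 370} (2018), 1277--1320.
Numbering as in arXiv:1701.09155.

\bibitem[H]{hartshorne}
R.~Hartshorne, {\em Algebraic geometry}, Grad. Texts in Math. {\bf 52},
Springer, 1977.

\bibitem[I1]{ishii}
S.~Ishii, On isolated Gorenstein singularities, Math. Ann. {\bf 270}
(1985), 541--554.

\bibitem[I2]{ishii-supp}
S.~Ishii, A supplement to Fujino's paper: On isolated log canonical
singularities with index one, J. Math. Sci. Univ. Tokyo {\bf 19}
(2012), 135--138.

\bibitem[K]{kollar}
J.~Koll\'ar, {\em Singularities of the minimal model program},
with a collaboration of S.~Kov\'acs, Cambridge Tracts in Math.
{\bf 200}, Cambridge University Press, 2013.

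\bibitem[KM]{km}
J.~Koll\'ar, S.~Mori, {\em Birational geometry of algebraic varieties},
Cambridge Tracts in Math. {\bf 134}, Cambridge University Press, 1998.

\bibitem[NX]{nx}
J.~Nicaise, C.~Xu, The essential skeleton of a degeneration of
algebraic varieties, Amer. J. Math. {\bf 138} (2016), 1645--1667.
Numbering as in arXiv:1307.4041.

\bibitem[O]{olano}
S.~Olano, Weighted multiplier ideals of reduced divisors,
arXiv:2009.14305.

\bibitem[St]{steenbrink}
J.~H.~M.~Steenbrink, Mixed Hodge structures associated with isolated
singularities, in {\em Singularities, Part 2 (Arcata, 1981)},
Proc. Sympos. Pure Math. {\bf 40}, Amer. Math. Soc., 1983, 513--536.

\bibitem[Sz]{szabo}
E.~Szab\'o, Divisorial log terminal singularities, J. Math. Sci. Univ.
Tokyo {\bf 1} (1994), 631--639.

\end{thebibliography}

\end{document}
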